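\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}
\title{The quasi-Ramsey threshold\\ by the Erd\H{o}s--Szekeres argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Pach, Patel and Regts proved that any graph on $k^{O(\nu^2)+4/3}$ vertices, or its complement, has an induced subgraph on $\ell\ge k$ vertices with minimum degree at least $\frac12(\ell-1)+\nu\sqrt{(\ell-1)\ln\ell}$, and that the exponent must grow like $\nu^2$. Their upper bound rests on a discrepancy theorem of Erd\H{o}s and Spencer.

We give a short proof from first principles. We run the Erd\H{o}s--Szekeres proof of Ramsey's theorem with blocks of vertices in place of single vertices, and then delete vertices of low degree. The only estimate needed is a bound on the central binomial coefficient. The proof also lowers the exponent and allows $\nu$ to grow.
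\end{abstract}

\section{Introduction}
\label{sec:intro}

The Ramsey number $R(k)$ is the least $n$ such that every graph on $n$ vertices has a clique or a coclique of order $k$. Its two classical bounds have very short proofs. For the upper bound, Erd\H{o}s and Szekeres~\cite{ErSz35} repeatedly pick a vertex and keep the larger of its neighbourhood and its non-neighbourhood. For the lower bound, Erd\H{o}s~\cite{Erd47} takes a random graph.

Erd\H{o}s and Pach~\cite{ErPa83} relaxed the problem by asking only for an induced subgraph of large minimum degree, on at least $k$ vertices, in the graph or its complement. This is the \emph{variable quasi-Ramsey} problem. We show that the same two classical arguments locate its threshold between polynomial and superpolynomial growth.

\subsection{The variable quasi-Ramsey problem}

Suppose that a subgraph on $\ell\ge k$ vertices is required to have minimum degree at least $\alpha\ell$. Erd\H{o}s and Pach showed that the number of vertices needed is linear in $k$ for $\alpha<\frac12$, is $O(k\ln k)$ for $\alpha=\frac12$, and is exponential for $\alpha>\frac12$. Kang, Pach, Patel and Regts found the second-order term at which polynomial growth ends.

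\begin{theorem}[{\cite[Theorem~3]{KPPR15}}]
\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(a)] Fix $\nu\ge0$ and $c>4/3$. If $k$ is sufficiently large and $G$ has at least $k^{c10^6\nu^2+4/3}$ vertices, then some induced subgraph of $G$ or $\overline G$ has order $\ell\ge k$ and minimum degree at least $\frac12(\ell-1)+\nu\sqrt{(\ell-1)\ln\ell}$.
\item[(b)] The following holds for some absolute constant $C>0$. For every non-negative non-decreasing function $\nu(\cdot)$ and all sufficiently large $k$, there is a graph $G$ on at least $Ck^{\nu(k)^2+1}$ vertices such that every induced subgraph of $G$ or $\overline G$ of order $\ell\ge k$ has minimum degree below $\frac12(\ell-1)+\nu(\ell)\sqrt{(\ell-1)\ln\ell}$.
\end{enumerate}
\end{theorem}

The difficulty lies in part~(a). We prove it with $3\cdot10^5$ in place of $c10^6$. For $\nu>0$ it is a special case of the following statement, which involves no asymptotics.

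\begin{theorem}
\label{thm:blocks}
Let $q$ and $r$ be positive integers, and let $G$ have at least $64q^2\,9^{2r+1}$ vertices. Then some induced subgraph of $G$ or $\overline G$ has order $\ell$, where $q^{3/2}\le\ell\le64(r+1)q^2$, and minimum degree at least $\frac12(\ell-1)+\frac1{20}rq$.
\end{theorem}

The idea is as follows. Towards a random block of about $q^2$ vertices, a typical vertex has an imbalance of order $q$ between neighbours and non-neighbours. We choose a block, keep a constant fraction of the vertices whose imbalance has a common sign, and repeat. Half of the blocks have the same sign. About $r$ such blocks contain $\ell\approx rq^2$ vertices, with an average imbalance of order $rq\approx\sqrt{r\ell}$. A graph of polynomial order lasts for $r\approx\ln\ell$ rounds, which explains the term $\sqrt{\ell\ln\ell}$.

\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:main}(a) in~\cite{KPPR15} maximises a skew form of discrepancy. To see that the maximum is large, it quotes a theorem of Erd\H{o}s and Spencer~\cite[Theorem~7.1]{ErSp74}: for $t$ at least a suitable multiple of $\ln n$, every graph of order $n$ has a set of at most $t$ vertices with discrepancy $\Omega(t^{3/2}\sqrt{\ln(5n/t)})$. Kang, Patel and Regts~\cite{KPR19} prove a hypergraph version of that theorem and deduce Theorem~\ref{thm:main}(a) in a more general form. They combine the Littlewood--Offord inequality with a lower bound on binomial tails to find an unbalanced partite subgraph, and pass from it to an induced subgraph. The factor $\sqrt{\ln(5n/t)}$ comes from deviations of probability about $t/n$.

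Our proof needs no discrepancy theorem, no lower bound on large deviations and no skew discrepancy. It uses only events of probability at least $\frac14$, and the logarithm is the one from Ramsey's theorem.

\subsection{Further related work}

Apart from the Erd\H{o}s--Szekeres iteration itself, we borrow several ideas. Testing vertices against a random subset, and comparing the discrepancy of a union with that of its parts, go back to Erd\H{o}s and Spencer~\cite{ErSp72,ErSp74}. Cutting a sum of random signs into blocks is a known way to bound its tail from below; see Montgomery-Smith~\cite{Mon90}. Deleting vertices of low degree is standard, and Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite[Theorem~2]{FMV18} use it in a closely related setting. What we have not seen before is the use of an Erd\H{o}s--Szekeres argument on blocks to reach the quasi-Ramsey threshold.

The remaining pieces of Theorem~\ref{thm:main} are included so that nothing is taken on trust. The last step of the proof of~(a) in~\cite{KPPR15} needs $\nu>0$, and the case $\nu=0$ is covered by the $O(k\ln k)$ bound of Erd\H{o}s and Pach. We prove that bound by their method, shortening the version of Kang, Long, Patel and Regts~\cite[Section~2]{KLPR17}. Part~(b) is the random graph argument of~\cite{KPPR15}, with Hoeffding's inequality in place of the large deviations rate function.

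\paragraph{Notation.}
Let $G=(V,E)$ be a graph, with complement $\overline G$. Give each pair of distinct vertices the sign $+1$ if it is an edge and $-1$ otherwise. For $X\subseteq V$ and $v\in V$, let $D(X)$ be the sum of the signs of the pairs inside $X$, and let $d(v,X)$ be the sum of the signs of the pairs $vx$ with $x\in X\setminus\{v\}$. Passing to $\overline G$ negates $D$ and $d$. For $v\in X$ we have
\begin{equation}
\label{eq:basic}
\deg_{G[X]}(v)=\tfrac12(|X|-1)+\tfrac12d(v,X)
\quad\text{and}\quad
D(X\setminus\{v\})=D(X)-d(v,X).
\end{equation}

\paragraph{Structure of the paper.}
Section~\ref{sec:blocks} contains the proofs of Theorem~\ref{thm:blocks} and of Theorem~\ref{thm:main}(a) for $\nu>0$. Section~\ref{sec:zero} treats $\nu=0$, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b). In Section~\ref{sec:conclusion} we let $\nu$ grow.

\section{An upper bound using blocks}
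\label{sec:blocks}

The following lemma replaces the step ``pick a vertex and keep its larger side''.

\begin{lemma}
\label{lem:step}
Let $q$ be a positive integer and $s=64q^2$. Every set $U$ of at least $9s$ vertices has disjoint subsets $B$ and $U'$, with $s/2\le|B|\le s$ and $|U'|\ge|U|/9$, such that either $d(v,B)\ge q$ for all $v\in U'$, or $d(v,B)\le-q$ for all $v\in U'$.
\end{lemma}

\begin{proof}
Fix $A\subseteq U$ with $|A|=s$, and let $B$ be a uniformly random subset of $A$. For $v\in U\setminus A$, each vertex of $A$ independently contributes to $d(v,B)$ one of two consecutive integers, each with probability $\frac12$. So $d(v,B)$ is a translate of a $\mathrm{Bin}(s,\frac12)$ variable, and it takes any given value with probability at most $\binom{s}{s/2}2^{-s}\le1/\sqrt s=1/(8q)$. Hence $\Pr(|d(v,B)|<q)\le\frac14$.

Since $\Pr(|B|\ge s/2)\ge\frac12$, with probability at least $\frac14$ we have both $|B|\ge s/2$ and $|d(v,B)|\ge q$. By averaging, there is a $B$ for which both hold for at least $(|U|-s)/4$ vertices $v\in U\setminus A$. Among these vertices, let $U'$ consist of those with the more common sign of $d(v,B)$. Then $|U'|\ge(|U|-s)/8\ge|U|/9$.
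\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $s=64q^2$. As $|V|\ge9^{2r+1}s$, we can apply Lemma~\ref{lem:step} $2r+1$ times, first to $V$ and then each time to the set $U'$ just obtained. The same alternative occurs for $r+1$ of the blocks $B$. Call them $B_0,\dots,B_r$, in the order chosen, and let $S$ be their union. Passing to $\overline G$ if necessary, we have $d(v,B_i)\ge q$ whenever $v\in B_j$ and $i<j$. Therefore
\[
D(S)-\sum_{j}D(B_j)=\sum_{i<j}\sum_{v\in B_j}d(v,B_i)
\ge\binom{r+1}{2}\frac{qs}{2}
\ge\frac{rq}{8}\Bigl(|S|+\sum_j|B_j|\Bigr),
\]
where the last step uses $|S|=\sum_j|B_j|\le(r+1)s$. It follows that one of the sets $S,B_0,\dots,B_r$, say $X$, satisfies $|D(X)|\ge rq|X|/8$. Note that $s/2\le|X|\le(r+1)s$. Passing to the complement once more if necessary, assume $D(X)>0$.

Start with $Z=X$, and while some $v\in Z$ has $d(v,Z)<rq/10$, delete it from $Z$. Let $\ell$ be the order of the final set $Z$. By~\eqref{eq:basic}, each deletion lowers $D(Z)$ by less than $rq/10$, so
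\[
\frac{\ell^2}{2}\ge D(Z)\ge\Bigl(\frac18-\frac1{10}\Bigr)rq|X|\ge\frac45q^3 .
\]
Thus $q^{3/2}\le\ell\le(r+1)s$. Again by~\eqref{eq:basic}, every degree in the subgraph induced by $Z$ is at least $\frac12(\ell-1)+\frac1{20}rq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $\nu>0$]
Put $q=\lceil k^{2/3}\rceil$ and $r=\lceil(240\nu)^2\ln k\rceil$. As $240^2\ln81<3\cdot10^5$, we have $64q^2\,9^{2r+1}\le k^{3\cdot10^5\nu^2+4/3}$ for large $k$, so Theorem~\ref{thm:blocks} applies. For large $k$, the subgraph it provides has order $k\le\ell\le72rq^2\le k^2$. Its minimum degree is large enough, because
\[
\nu\sqrt{(\ell-1)\ln\ell}\le12q\sqrt r\cdot\nu\sqrt{\ln k}\le\frac{rq}{20}.\qedhere
\]
\end{proof}

\section{An upper bound at $\nu=0$}
\label{sec:zero}

Since $6k\lceil15\ln k\rceil\le k^{4/3}$ for large $k$, the next statement completes the proof of Theorem~\ref{thm:main}(a).

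\begin{proposition}[cf.~\cite{ErPa83}]
\label{prop:zero}
Let $k\ge2$ and $j=\lceil15\ln k\rceil$. If $G$ has at least $6jk$ vertices, then some induced subgraph of $G$ or $\overline G$ has order $\ell\ge k$ and minimum degree at least $\frac12(\ell-1)$.
\end{proposition}

\begin{proof}
For $i=1,\dots,6j+1$, choose $X_i\subseteq V\setminus(X_1\cup\dots\cup X_{i-1})$ to maximise $M_i=|D(X_i)|$. The sequence $M_i$ is non-increasing. By maximality and~\eqref{eq:basic}, each $X_i$ induces minimum degree at least $\frac12(|X_i|-1)$ in $G$ or in $\overline G$. So suppose that $|X_i|<k$ for all $i$. Then $M_1<k^2$. Also $M_{6j+1}\ge1$, as at least two vertices are still available at the last step.

Among $X_i,\dots,X_{i+6}$ there are four sets $Y_1,\dots,Y_4$ on which $D$ has the same sign. Counting each pair of vertices gives
\[
2\sum_aD(Y_a)=\sum_{a<b}D(Y_a\cup Y_b)-D(Y_1\cup Y_2\cup Y_3\cup Y_4).
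\]
The seven sets on the right were all candidates for $X_i$, so $8M_{i+6}\le7M_i$. As $15\ln\frac87>2$, we obtain $M_{6j+1}<(7/8)^jk^2<1$, a contradiction.
\end{proof}

\section{A random graph lower bound}
\label{sec:lower}

We use Hoeffding's inequality~\cite{Hoe63}: for $x\ge0$, a sum of $N$ independent uniform signs has absolute value at least $x$ with probability at most $2\exp(-x^2/(2N))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G$ be a uniformly random graph on $n=\lfloor k^{\nu(k)^2+1}/6\rfloor$ vertices. Suppose a set $X$ of order $\ell\ge k$ induces minimum degree at least $\frac12(\ell-1)+\nu(\ell)\sqrt{(\ell-1)\ln\ell}$ in $G$ or in $\overline G$. Then, by~\eqref{eq:basic},
\[
|D(X)|=\frac12\Bigl|\sum_{v\in X}d(v,X)\Bigr|\ge\nu(\ell)\,\ell\sqrt{(\ell-1)\ln\ell}.
\]
For a given $X$ this has probability at most $2\ell^{-\nu(\ell)^2\ell}$, by Hoeffding's inequality with $N=\binom\ell2$. Since $\ell^{\nu(\ell)^2+1}\ge6n$, such a set exists with probability at most
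\[
2\sum_{\ell\ge k}\Bigl(\frac{en}{\ell^{\nu(\ell)^2+1}}\Bigr)^{\ell}\le2\sum_{\ell\ge k}\Bigl(\frac e6\Bigr)^\ell<1
\]
for $k\ge3$. So the statement holds with $C=\frac17$ for all $k\ge42$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

It is asked in~\cite{KPPR15} whether Theorem~\ref{thm:main}(a) has a version in which $\nu=\nu(\ell)$ tends to infinity. Theorem~\ref{thm:blocks} gives one, because it bounds $\ell$ from above. Let $\nu(\cdot)$ be non-decreasing with $1\le\nu(\ell)\le\ell^{1/7}$, and repeat the last proof of Section~\ref{sec:blocks} with $\nu(k^2)$ in place of $\nu$. We still have $\ell\le72rq^2=O(k^{40/21}\ln k)$, so $\ell\le k^2$ and $\nu(\ell)\le\nu(k^2)$ for large $k$. Hence
\[
k^{3\cdot10^5\nu(k^2)^2+4/3}
\]
vertices force minimum degree at least $\frac12(\ell-1)+\nu(\ell)\sqrt{(\ell-1)\ln\ell}$ on some $\ell\ge k$ vertices of $G$ or $\overline G$. When $\nu(\ell)$ is a fixed positive power of $\ln\ell$, this matches Theorem~\ref{thm:main}(b) up to a constant factor in the exponent.

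We have made no attempt to optimise constants. For large fixed $\nu$, the coefficient of $\nu^2$ in the best exponent lies between $1$ and $3\cdot10^5$. Can it be brought down to $4$? The two bounds would then stand in the same ratio as the exponents in the classical bounds $2^{k/2}$ and $4^k$ for $R(k)$.

\end{document}
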